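# Counting Ribbon Tilings of a Simply Connected Region

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Regard the points $(i,j)\in\mathbb Z^2$ as unit squares, arranged like the entries of a matrix. A *region* is a finite set $\Gamma$ of squares, given to an algorithm as a list. A *border strip* (or *ribbon*) of size $n$ is a sequence of $n$ squares, each after the first lying immediately above or immediately to the right of its predecessor. An *$n$-ribbon tiling* of $\Gamma$ is a partition of $\Gamma$ into border strips of size $n$. Let $\mathrm{rt}_n(\Gamma)$ be the number of such tilings. A *flip* replaces two strips of a tiling by two other strips covering the same squares.

For $n=2$ these are domino tilings. Kasteleyn [8] showed how to count them in polynomial time. On a simply connected region the random walk by flips mixes in polynomial time [9][14].

Much of the theory of dominoes survives for larger $n$. Following work of Pak [12], Sheffield [15] showed that ribbon tilings of a simply connected region are described by height functions, that they are connected by flips, and that their existence can be decided in linear time. On the enumerative side there are formulas and recurrences for special regions [2][5][6], and a general upper bound [4]. Two basic questions have remained open. Is there an efficient way to count, or at least to estimate, the number of ribbon tilings of a simply connected region? Do flips mix rapidly?

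We settle both questions for every fixed $n\ge 3$. Computing $\mathrm{rt}_n(\Gamma)$ is #P-complete (Theorem 4.3), and it is NP-hard even to estimate it within a factor $\exp(|\Gamma|^{1-\epsilon})$ (Theorem 4.4). The random walk by flips can need $\exp(\delta|\Gamma|)$ steps to mix (Theorem 5.1). These results hold already for connected regions that are *column-convex*, i.e., that meet each column in an interval. Such regions are simply connected. In Section 6 we show that when holes are allowed, the existence of a tiling is NP-complete. This problem is stated as open in [4, §1].

Hardness theorems for small tiles, such as those in [1][3][11], use holes to lay out wires. Pak and Yang [13] dispense with holes by using a large set of rectangles, for which existence is itself NP-complete. Neither method applies to our first problem, since there existence is easy. In our regions wrong answers are not forbidden but outnumbered. Amplification of this kind is a standard way to prove inapproximability [7]. The difficulty is to obtain it from the shape of a single boundary curve.

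Our starting point is the method of *snakes* of Stanley [17, §4][16, Exer. 7.66]. He observed that a decomposition of a skew shape into border strips of unrestricted sizes amounts to an independent choice of disjoint links in each zigzag between two consecutive diagonals. When all strips have size $n$ these choices are no longer independent, but they are coupled only through a word in $n$ letters. The boundary of the region acts on this word as a program acts on a queue.

## 2. Snakes and words.

Fix $n\ge 3$. *Diagonal* $d$ consists of the squares $(i,j)$ with $j-i=d$, ordered by their column $j$. We call the passage from diagonal $d-1$ to diagonal $d$ *step* $d$. The squares of these two diagonals are *old* and *new*, respectively. The old square in column $j$ shares an edge with the new squares in columns $j$ and $j+1$, and with no other old or new square. Hence the old and new squares of a region $\Gamma$ form a disjoint union of paths. Following [17], we call these paths *snakes* and their edges *links*.

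A *color* is a residue modulo $n$. The color of step $d$ is $d \bmod n$. Given an $n$-ribbon tiling, assign to all squares of a strip the color $d \bmod n$, where $d$ is the diagonal of the first square of the strip.

**2.1 Lemma.** *This construction is a bijection from the $n$-ribbon tilings of $\Gamma$ to the colorings of $\Gamma$ with the following property. At every step, say of color $c$, the old and new squares not colored $c$ can be partitioned into links, each joining two squares of the same color.*

**Proof.** At a step of color $c$, a strip of color $c$ that meets the old diagonal ends there, and one that meets the new diagonal begins there. Any other strip meeting either diagonal contains exactly one link of the step. So the coloring has the stated property.

Conversely, a union of paths has at most one perfect matching, so a coloring with this property determines the links. A square of color $c$ on diagonal $d$ is linked to the preceding diagonal unless $d\equiv c$, and to the following diagonal unless $d+1\equiv c$. The links therefore assemble into border strips of size $n$, which induce the given coloring. $\Box$

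Suppose now that $\Gamma$ meets each diagonal $d$ in an interval of columns $[a_d,b_d]$, where $b_d=a_d-1$ denotes an empty interval. The *type* of step $d$ is the pair $(a_d-a_{d-1},\,b_d-b_{d-1})$. Let $w_d$ be the word formed by the colors on diagonal $d$.

In a *right move* of color $c$, each letter $c$ of a word jumps to the right over some number (possibly zero) of the letters that follow it and precede the next $c$. The jumps are chosen independently and made simultaneously. A *left move* is the mirror image.

**2.2 Proposition.** *At a step $d$ of color $c$, the condition of Lemma 2.1 holds if and only if $w_d$ can be obtained from $w_{d-1}$ as follows, all moves being of color $c$.*

| type | operation |
|---|---|
| $(1,1)$ | a right move |
| $(0,0)$ | a left move |
| $(0,1)$ | prepend $c$, then make a right move; equivalently, append $c$, then make a left move |
| $(1,0)$ | make a right move, then delete a final $c$; equivalently, make a left move, then delete an initial $c$ |
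| $(1,2)$ | make a right move, then append $c$ |
| $(2,1)$ | delete an initial $c$, then make a right move |

*A deletion is possible only if the indicated end of the word is occupied by $c$.*

**Proof.** In the first four cases there is a single snake. Along it, the squares not covered by the chosen links are alternately old and new, with any numbers of links between them. The links preserve order, so deleting all $c$'s from $w_{d-1}$ and from $w_d$ leaves the same word, say of length $p$.

Let $g_t$ and $g'_t$ be the numbers of other letters preceding the successive $c$'s of $w_{d-1}$ and $w_d$. For types $(1,1)$ and $(0,0)$ the condition reads, respectively,
$$g_1\le g'_1\le\cdots\le g_k\le g'_k,\qquad g'_1\le g_1\le\cdots\le g'_k\le g_k .$$
These chains describe a right move and a left move. For type $(0,1)$ the condition is
$$g'_0\le g_1\le g'_1\le\cdots\le g_k\le g'_k .$$
This becomes a chain of the first kind on adjoining $g_0=0$, and of the second kind on adjoining $g_{k+1}=p$. Type $(1,0)$ is obtained by interchanging old and new.

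For type $(1,2)$ the last new square is isolated, and for type $(2,1)$ the first old square is isolated. The isolated square must have color $c$, and the other squares form a step of type $(1,1)$. $\Box$

We call a sequence $(w_d)$ obeying these rules a *history*. Thus $\mathrm{rt}_n(\Gamma)$ is the number of histories.

For instance, let $n=3$ and let $\Gamma$ be a rectangle with three rows and four columns. Three steps of type $(0,1)$ produce an arbitrary permutation of $012$. Then the letter $0$ makes a right move, and three steps of type $(1,0)$ remove the letters. Hence $\mathrm{rt}_3(\Gamma)=2(3+2+1)=12$, in agreement with [6].

**Note.** The alternation of ends and beginnings of strips along a diagonal also appears, in different language, in [15, §3] and [4, §3].

## 3. Programs.

Write $L,P,R$ for the colors $0,1,2$. No other color will occur in our words. Group the steps $0,1,2,\dots$ into *turns* of $n$ consecutive steps, so that each turn begins with steps of colors $L,P,R$, in that order.

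In an *idle* turn the step of color $L$ has type $(0,0)$, and all other steps have type $(1,1)$. Thus $L$'s move left, while $P$'s and $R$'s move right. By changing the type of one step, we obtain a turn in which the letters move in the same directions and one *instruction* is also carried out.

| instruction | type of the step of that color |
|---|---|
| append $L$; prepend $R$; prepend $P$ | $(0,1)$ |
| delete an initial $L$; delete a final $R$; delete a final $P$ | $(1,0)$ |
| append $R$ | $(1,2)$ |
| delete an initial $R$ | $(2,1)$ |

A *test* of length $T\ge2$ consists of $T$ turns. The first prepends $P$, the last deletes a final $P$, and the others are idle. We call $P$ the *probe*.

A *program* $\Pi$ is a finite list of tests and of instructions involving $L$ and $R$. Its *size* is the number of entries in the list. Starting from the empty word, the list determines the length of the word after each step. We require this length to be positive from the first insertion until the last deletion, and zero at the end.

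Setting $[a_{-1},b_{-1}]=[1,0]$, the types of the steps define a region $\Gamma(\Pi)$. By Proposition 2.2, its tilings correspond to the histories of $\Pi$.

**3.1 Lemma.** *The region $\Gamma(\Pi)$ is connected and column-convex.*

**Proof.** Both $a_d$ and $b_d$ are weakly increasing, so $\{d: a_d\le j\le b_d\}$ is an interval for each column $j$.

The types $(1,2)$ and $(2,1)$ occur only at steps of color $R$, and hence never at consecutive steps. So each diagonal of $\Gamma(\Pi)$ lies in a single snake of one of the two steps adjacent to it. Moreover, consecutive nonempty diagonals are joined by a link. $\Box$

Letters of the same color never pass one another, so each letter can be followed from its insertion to its deletion. The order of an $R$ and an $L$ can change only from $RL$ to $LR$. We call such a change an *exchange*. Similarly the probe passes each $L$ at most once.

**3.2 Lemma.** *The same pairs of letters are exchanged in every history of a given program.*

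**Proof.** Consider an $R$ and an $L$ that are present at the same time. Their initial order is determined by the end at which the later of them is inserted. Their final order is determined by the end at which the first of them to leave is deleted. Both depend only on the program, and an exchange occurs exactly when the two orders differ. $\Box$

Thus the boundary prescribes which exchanges occur, but not when they occur. We will store information in their timing and read it with the probe.

If we ignore $P$, the $L$'s cut a word into *runs* of $R$'s, possibly empty. Suppose that during a turn there is no exchange and the probe stays in a run of length $k$. Let its *position* be the number of letters of that run to its left. The probe first jumps from its position $i$ to any $p$ with $i\le p\le k$. Then the $R$ immediately to its left, if there is one, may jump over it. So the turn is described by the matrix $A_k$, indexed by $0\le i,j\le k$, where
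$$A_k(i,j)=\#\{p : i\le p\le k,\ j\in\{p-1,p\}\}.$$
We need only $A_0=[1]$ and
$$A_1=\begin{bmatrix}2&1\\1&1\end{bmatrix},\qquad
A_2=\begin{bmatrix}2&2&1\\1&2&1\\0&1&1\end{bmatrix},\qquad
A_3=\begin{bmatrix}2&2&2&1\\1&2&2&1\\0&1&2&1\\0&0&1&1\end{bmatrix}.$$
Their largest eigenvalues are
$$\lambda_0=1,\qquad \lambda_1=\frac{3+\sqrt5}{2},\qquad \lambda_2=2+\sqrt3,\qquad \lambda_3=4.390\ldots,$$
the last being a root of $x^4-7x^3+13x^2-7x+1$. Put $\theta=\lambda_2/\lambda_3$, so that
$$\lambda_1/\lambda_2<\theta<1. \tag{1}$$
Each $A_k$ is irreducible and so has a positive eigenvector. Hence there is a constant $C$ such that, for $k\le 3$ and $u\ge0$, every row sum of $A_k^u$ lies between $C^{-1}\lambda_k^u$ and $C\lambda_k^u$.

From now on all runs have length at most 3. Define the *value* of a history to be the product, over all turns belonging to tests, of $\lambda_k$, where $k$ is the length of the longest run at the start of the turn.

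**3.3 Proposition.** *There are constants $0<\kappa<1$ and $K$, depending only on $n$, with the following properties.*

(a) *If a word has a run of length $k$, then a test of length $T$ can be performed on it without exchanges in at least $\kappa\lambda_k^T$ ways.*

(b) *Let $T\ge s\ge2$. A program of size $s$, whose tests have length at most $2T$, has at most $T^{Ks^2}Q$ histories of value at most $Q$.*

**Proof.** (a) Let the probe enter the run in the first turn and stay there until the last turn, when it jumps to the end of the word. The number of ways is a row sum of $A_k^{T-1}$.

(b) Call it an *event* when an $L$ changes order with an $R$ or a $P$. At most $s$ letters are ever inserted, so there are at most $s^2$ events. As in Lemma 3.2, the set of events depends only on the program. The steps at which they occur can be chosen in at most $(2nsT)^{s^2}$ ways. This choice determines the history, except for the position of the probe within its run. In particular it determines the value.

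Call a turn of a test *special* if it is the first or last turn of that test, or if it contains an event. There are at most $s^2+2s$ special turns, and in each the positions of the probe can be chosen in at most $4^3$ ways.

The other turns of the tests form at most $s^2+2s$ intervals. In an interval of $u$ turns the probe stays in one run, say of length $k$, and has at most $C\lambda_k^u$ trajectories from a given starting position. Since $\lambda_k$ increases with $k$, the number of histories in question is at most
$$(2nsT)^{s^2}(64C)^{s^2+2s}Q\le T^{Ks^2}Q$$
for a suitable $K$. $\Box$

For exact enumeration we also need to know that the order of the runs does not matter.

**3.4 Lemma.** *Let $u$ be empty or end in $L$. Consider the ways of performing a test of given length that change $uR^iLR^jLv$ into $u'R^iLR^jLv'$, where neither the displayed letters nor the last letter of $u$ take part in an exchange. Their number is symmetric in $i$ and $j$.*

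**Proof.** Consider an $L$ that takes part in no exchange. In the turn in which the probe passes it, either this $L$ jumps over the probe, or the probe jumps over it. The step of color $P$ immediately follows the step of color $L$. So in either case the probe, at its own step, may land anywhere to the right of this $L$, and can reach each such place in exactly one way.

Hence, once the turn of passage is fixed, the choices to the right of this $L$ are independent of the choices to its left. Here we count the manner of passage among the choices on the left.

For a factor $R^kL$, let $\phi_k(t)$ be the number of choices within the factor when the probe leaves it $t$ turns after entering it, with $\phi_k(0)=1$. This number depends only on $k$ and $t$. A factor at the beginning of the word is entered in the first turn, again with every landing place available.

If the probe leaves $R^iLR^jL$ exactly $t$ turns after entering it, then this part of the word contributes
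$$\sum_{r=0}^t\phi_i(r)\phi_j(t-r),$$
which is symmetric in $i$ and $j$. The contributions of $u$ and $v$ depend only on the turns of entry and exit. $\Box$

## 4. The number of ribbon tilings.

A *cell* of *kind* $(a,b)$ is one of the two words
$$R^a\,\underline{RL}\,R^bL\quad(\text{state }1),\qquad R^a\,\underline{LR}\,R^bL\quad(\text{state }0).$$
An exchange of the underlined pair changes state 1 to state 0. We use three kinds of cell.

| kind | state 1 | state 0 |
|---|---|---|
| neutral, $(0,0)$ | $RLL$ | $LRL$ |
| positive, $(1,0)$ | $RRLL$ | $RLRL$ |
| negative, $(0,1)$ | $RLRL$ | $LRRL$ |

Suppose that the word is a product $C_1\cdots C_m$ of cells, with $C_1$ of kind $(a,b)$. A *transfer* removes $C_1$ and creates a cell of a chosen kind $(a',b')$ at the other end. It consists of the following instructions, carried out one letter at a time.

1. Append $R^{a'}\underline{RL}RR$, and prepend $R^{2-a}$.
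2. Perform a test.
3. Delete $2-b'$ final $R$'s, append $L$, and delete the initial letters $RRLR^{b+1}L$.

During the test the word, apart from the probe and up to exchanges of underlined pairs, is
$$RR\,\underline{RL}\,R^bL\;C_2\cdots C_m\;R^{a'}\,\underline{RL}\,RR. \tag{2}$$
Its longest run has length 3 if the old cell is in state 1 or the new cell is in state 0. Otherwise the longest run has length 2.

A *round* consists of $m$ transfers, and so replaces every cell once. We think of $C_i$ and its successive replacements as representing a Boolean variable $x_i$.

Let $F$ be a formula in conjunctive normal form in the variables $x_1,\dots,x_m$, where $m\ge2$. Each clause is an ordered list of literals in distinct variables. The *block* of a clause with $d$ literals begins and ends with all cells neutral. It consists of $d$ rounds, one further test called the *clause test*, and $d$ more rounds.

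In the $t$th of the first $d$ rounds, the cell for the variable of the $t$th literal becomes positive or negative, according to the sign of that literal. All other cells keep their kinds. The last $d$ rounds undo these changes in the opposite order. Thus during the clause test the longest run has length 2 if the current states satisfy the clause, and length 1 otherwise.

Define the program $\Pi(F,T)$ as follows.

- Append $(LRL)^m$.
- Perform a round with all cells neutral and all tests of length $T$.
- Perform the block of each clause in succession, with all tests of length $2T$.
- Perform a round with all cells neutral and all tests of length $T$.
- Delete the initial letters $(RLL)^m$.

Its size $s$ is independent of $T$ and polynomial in the size of $F$. The region $\Gamma=\Gamma(\Pi(F,T))$ satisfies
$$|\Gamma|\le 2ns^2T. \tag{3}$$

There is a history in which the underlined pair of every cell created by a transfer, except in the last round, is exchanged immediately after it is appended, and no other exchange occurs. By Lemma 3.2, exactly these pairs are exchanged in every history. So the description in terms of cells, including (2), applies to all histories. The first $m$ cells are always in state 0, and the last $m$ cells are always in state 1.

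A *stage* is a transfer or a clause test. Record the state of every variable before and after each stage. Given $x\in\{0,1\}^m$, call a history *steady at* $x$ if, for each $i$, the recorded state of variable $i$ is 0 until its transfer in the first round, is $x_i$ from then until its transfer in the last round, and is 1 afterward. Let $Z(x)$ be the number of such histories.

Let $V$ be the product of $\lambda_3$ over all turns in the tests of transfers, and of $\lambda_2$ over all turns in clause tests. Put $W=\theta^{mT}V$.

**4.1 Proposition.** *Let $T\ge s$. If $x$ satisfies $F$, then $Z(x)\ge\kappa^sW$. Moreover,*
$$0\le \mathrm{rt}_n(\Gamma)-\sum_{x\text{ satisfies }F}Z(x)\le T^{Ks^2}\theta^TW. \tag{4}$$

**Proof.** Let $x$ satisfy $F$. We construct histories steady at $x$. In each transfer, exchange the pair of the new cell before the test if its recorded state is to be 0. Exchange the pair of the old cell after the test if its recorded state is 1.

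Then the test of a transfer has a run of length 3 unless the recorded state goes from 0 to 1. This happens once for each variable, in a test of length $T$, and that test has a run of length 2. Every clause test has a run of length 2. Proposition 3.3(a) now gives $Z(x)\ge\kappa^sW$.

Next consider an arbitrary history. Its value is at most $V$. The recorded state of each variable begins at 0 and ends at 1, so it rises at least once. A rise can occur only in a transfer of that variable. In such a transfer the old cell is in state 0, and the new cell is in state 1, throughout the test. Hence the rise lowers our bound on the value by a factor $\theta^T$ if it occurs in the first or last round, and by a factor $\theta^{2T}$ otherwise.

Suppose that the value exceeds $\theta^TW=\theta^{(m+1)T}V$. Then each variable rises exactly once, and does so in the first or last round. It therefore never falls, so the history is steady at some $x$.

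If $x$ violated a clause, then the longest run would have length 1 throughout its clause test. By (1), this would lower the bound by a further factor smaller than $\theta^{2T}$. Thus $x$ satisfies $F$, and (4) follows from Proposition 3.3(b). $\Box$

In general $Z(x)$ depends on $x$. We remove this dependence by choosing a symmetric formula.

Let $G$ be a graph with $2v$ vertices, none isolated, and $m\ge 2$ edges. Take a variable $x_e$ for each edge $e$. For each vertex $u$, with incident edges $e_1,\dots,e_d$, include the following ordered clauses:

- all $d$ cyclic rotations of $(x_{e_1}\vee\cdots\vee x_{e_d})$;
- the clause $(\neg x_{e_i}\vee\neg x_{e_j})$ for every ordered pair $i\ne j$.

The satisfying assignments of the resulting formula $F_G$ are the perfect matchings of $G$.

**4.2 Lemma.** *In time polynomial in $T$ and the size of $G$, one can either determine that $G$ has no perfect matching, or compute an integer $Z$ such that $Z(x)=Z$ for every perfect matching $x$. In the latter case $Z\ge\kappa^sW$.*

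**Proof.** In a history steady at $x$, the words between stages are prescribed. Hence $Z(x)$ is a product of one factor for each stage. The opening and closing instructions involve no exchange and no probe, so they contribute 1.

Within a stage at most two pairs are exchanged, so at most $4s$ words are possible after any given step. The factor of a stage can therefore be computed in polynomial time by proceeding one step at a time.

By Lemma 3.4, the factor of a transfer depends on $C_2,\dots,C_m$ only through the multiset of their run lengths. Likewise, the factor of a clause test depends only on the multiset of all run lengths. A neutral cell has run lengths 0 and 1 in either state. So the contribution of the first and last rounds depends only on the number of 1's in $x$.

In a block, pair each of the first $d$ rounds with the round that undoes it. Suppose that these two rounds change the kind of variable $i$. Any other variable $j$ is transferred once while variable $i$ is neutral and once while it is not. This is true whether $j<i$ or $j>i$. The product of the factors of the two rounds is thus unchanged by renumbering the variables.

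It follows that the contribution of a block depends only on the number of 1's in $x$, and on the sequence of signs and truth values of the literals of its clause.

Fix a vertex $u$ of degree $d$. Suppose that $x$ has $v$ entries equal to 1, exactly one of which belongs to an edge at $u$. Among the positive clauses of $u$, the true literal then occurs once in each of the $d$ positions. Among the negative clauses of $u$, there are $d-1$ with only the first literal false, $d-1$ with only the second literal false, and the rest have both literals true. So the blocks belonging to $u$ have the same total contribution for all such $x$.

If there is no such $x$, then $G$ has no perfect matching. Otherwise choose one for each $u$ separately, and use it to compute the contribution of the blocks of $u$. Let $Z$ be the product of these contributions and that of the first and last rounds. The lower bound in Proposition 4.1 was proved stage by stage, so it applies to $Z$. $\Box$

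**4.3 Theorem.** *For every fixed $n\ge3$, computing $\mathrm{rt}_n(\Gamma)$ for connected column-convex regions $\Gamma$ is #P-complete under polynomial-time Turing reductions.*

**Proof.** The problem is clearly in #P. Valiant [18] proved that counting the perfect matchings of a graph is #P-complete.

Given $G$, apply Lemma 4.2 to $\Pi(F_G,T)$ with $T=s^4$. Apart from finitely many graphs, which can be treated directly, we have $T^{Ks^2}\theta^T<\kappa^s$. The error term in (4) is then less than $Z$. So the number of perfect matchings of $G$ is
$$\left\lfloor \mathrm{rt}_n(\Gamma)/Z\right\rfloor .$$
By Lemma 3.1 and (3), the region $\Gamma$ has the required form and can be constructed in polynomial time. $\Box$

**4.4 Theorem.** *Fix $n\ge3$ and $\epsilon>0$. It is NP-hard to approximate $\mathrm{rt}_n(\Gamma)$ within a factor $\exp(|\Gamma|^{1-\epsilon})$, even for connected column-convex regions that have a tiling.*

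**Proof.** We reduce from satisfiability. Choose an integer $D\ge4$ with $(D+2)(1-\epsilon)<D$. Given $F$, take $T=s^D$ and $\Gamma=\Gamma(\Pi(F,T))$.

By Proposition 4.1, $\mathrm{rt}_n(\Gamma)\ge\kappa^sW$ if $F$ is satisfiable, and $\mathrm{rt}_n(\Gamma)\le T^{Ks^2}\theta^TW$ otherwise. As $s\to\infty$, the logarithm of the ratio of these bounds is asymptotic to $T\log(1/\theta)$. On the other hand, $|\Gamma|^{1-\epsilon}=o(T)$ by (3).

Since $\log W$ can be computed to within 1 in polynomial time, an approximation of the stated quality distinguishes the two cases. $\Box$

The regions above use steps of types $(1,2)$ and $(2,1)$, which do not occur in the interior of a connected skew shape. Our argument therefore leaves the following case undecided.

**Open problem.** For fixed $n\ge 3$, can $\mathrm{rt}_n(\lambda/\mu)$ be computed in time polynomial in the size of the skew shape $\lambda/\mu$?

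## 5. An application to random tilings.

If $F$ is satisfiable and $T=s^4$, then by Proposition 4.1 almost every tiling of $\Gamma(\Pi(F,T))$ displays a satisfying assignment. So unless NP = RP, no polynomial-time algorithm samples ribbon tilings of simply connected regions within total variation distance $1/2$ of the uniform distribution.

For flips, and for much larger moves, no complexity assumption is needed. The *mixing time* of a Markov chain is the least number of steps after which it is within total variation distance $1/4$ of its stationary distribution, from every starting state.

**5.1 Theorem.** *For every $n\ge3$ there are a constant $\delta>0$ and arbitrarily large connected column-convex regions $\Gamma$ with the following property. Any Markov chain on the $n$-ribbon tilings of $\Gamma$ that has the uniform stationary distribution, and replaces at most $\delta|\Gamma|$ strips at a time, has mixing time at least $\exp(\delta|\Gamma|)$.*

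**Proof.** Let $T$ be large and even, and let $\Gamma$ be the region of the following program.

- Append $RLR$.
- Perform a test of length $T$.
- Delete a final $R$, and prepend $R$.
- Perform a test of length $T$.
- Delete the initial letters $RLR$.

Then $|\Gamma|\le 4n(2T+8)$. By Lemma 3.2 every history has exactly one exchange, involving the first two letters inserted. During the first test the word is $RLR$ before the exchange and $LRR$ after it. During the second test it is $RRL$ before the exchange and $RLR$ after it.

Let $X$ be the set of histories in which the exchange precedes the second half of the first test. Let $X'$ be the set in which it follows the first half of the second test. Let $Y$ consist of the remaining histories.

Placing the exchange before both tests or after both tests, Proposition 3.3(a) gives
$$|X|,\ |X'|\ \ge\ \kappa^2(\lambda_1\lambda_2)^T.$$
In a history belonging to $Y$, at most $T/2$ turns of tests begin with a run of length 2. Proposition 3.3(b), with $s=10$, gives
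$$|Y|\le T^{100K}\lambda_1^{3T/2}\lambda_2^{T/2}.$$

A history in $X$ and a history in $X'$ have different words on at least $nT$ diagonals. A strip meets only $n$ diagonals, so the two tilings differ in at least $T$ strips. Hence a chain that replaces fewer than $T$ strips at a time cannot pass between $X$ and $X'$ without visiting $Y$.

Assume that $|X|\le|X'|$, the other case being symmetric, and start the chain uniformly on $X$. By stationarity, the probability of being in $Y$ at any given time is at most $|Y|/|X|$. So after fewer than $|X|/(4|Y|)$ steps the chain is still in $X$ with probability greater than $3/4$. The stationary probability of $X$ is at most $1/2$. The mixing time is therefore at least
$$\frac{|X|}{4|Y|}\ \ge\ \frac{\kappa^2}{4}\,T^{-100K}\left(\frac{\lambda_2}{\lambda_1}\right)^{T/2},$$
and the theorem follows on taking $\delta$ small enough. $\Box$

## 6. Regions with holes.

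If a diagonal may meet $\Gamma$ in several intervals, then we can keep several words side by side. We use the following theorem of Marx [10]. Given a planar bipartite 3-regular graph with some edges colored from $\{0,1,2\}$, it is NP-complete to decide whether the coloring extends to a proper edge coloring with these three colors.

**6.1 Theorem.** *For every fixed $n\ge3$, deciding whether an arbitrary region has an $n$-ribbon tiling is NP-complete.*

**Proof.** Membership in NP is clear. Call a sequence of intervals on consecutive diagonals a *channel*. The condition of Lemma 2.1 is checked one snake at a time, so Proposition 2.2 applies separately to channels whose snakes are distinct. We have the following operations.

*Steering.* Steps of types $(0,0)$ and $(1,1)$ preserve the multiset of letters in a channel, and permit its word to stay unchanged. Using one type on the left of a gap between channels and the other type on its right, we can widen or narrow that gap by one.

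*Splitting and merging.* Give the left part of an interval a step of type $(0,0)$ and the right part a step of type $(1,1)$. This produces two snakes and splits the channel. Conversely, two channels separated by one square are merged by giving the left one type $(1,1)$ and the right one type $(0,0)$.

*Sources and sinks.* Steps of colors $0,1,2$ and type $(0,1)$, starting from an empty interval, create an arbitrary permutation of $012$. Steps of these colors and type $(1,0)$ can remove a word of length three exactly when it is a permutation of $012$.

*Checking a color.* In a channel holding one letter, take a step of color $c$ and type $(1,2)$, then $n-1$ steps of type $(0,0)$, and then a step of type $(2,1)$. The original letter stays first until the last step. So this is possible exactly when that letter is $c$, and it leaves the word $c$.

Now let $G$ be a graph as in Marx's theorem, with its vertices properly colored black and white. Orient each edge from black to white. Draw $G$ in the plane so that all edges leave black vertices upward and enter white vertices from below. Starting from a straight-line drawing with distinct heights, this requires only a bounded number of local maxima and minima near each vertex. We may assume that all vertices, maxima and minima have distinct heights.

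Sweep the drawing upward, letting height correspond to increasing diagonal number. Represent each upward piece of an edge by a channel holding one letter, and each downward piece by a channel holding two letters.

- At a black vertex, use a source and split it into three channels.
- At a white vertex, merge three channels into a sink.
- At a local minimum, split a source into channels of sizes one and two.
- At a local maximum, merge two such channels into a sink.
- On the first piece of each precolored edge, check its color.

Between these operations use steering to make room, or to bring neighboring channels together. The resulting region has polynomial size and is constructed in polynomial time.

In any tiling, the sources and sinks along an edge force all its upward pieces to carry the same letter $c$, and all its downward pieces to carry the other two letters. The three edges at a vertex carry different letters, and the precolored edges carry their prescribed letters. So the precoloring extends.

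Conversely, given an extension, let each source produce its letters in the required order, and let every move be trivial except where a letter is inserted or deleted. This gives a coloring as in Lemma 2.1, and hence a tiling. $\Box$
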